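\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\boldsymbol{\Gamma}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\title{\textbf{A short proof of the Mellin-Barnes formulas for the Gelfand-Tsetlin bases of} $gl_3(\C)$ \textbf{and} $gl_4(\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For unitary principal series representations of $gl_3(\C)$ and $gl_4(\C)$, P.V.~Antonenko found Mellin-Barnes integrals which diagonalize the corner quantum minors of the L-operator and form orthogonal sets. We give a shorter proof of this theorem. It rests on one integral transform of Kharchev-Lebedev type, which diagonalizes a difference operator and preserves orthonormality. The formula for rank $3$ is one application of the transform. The formula for rank $4$ consists of a unitary convolution and two applications of the same transform, so no identities for its hypergeometric kernel are needed. The integrals are treated as tempered distributions, and the required Gustafson integral is evaluated along the way. The constant in the orthogonality relation for rank $4$ is corrected.
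\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

The basis of I.M.~Gelfand and M.L.~Tsetlin \cite{GT} diagonalizes the corner quantum minors of the L-operator, as was shown by M.L.~Nazarov and V.O.~Tarasov \cite{NT}. For principal series representations of $gl_n(\C)$ this property serves as the definition. The corresponding eigenfunctions were constructed in the Gauss-Givental form in \cite{VDKU,V}.

P.V.~Antonenko \cite{A} obtained Mellin-Barnes formulas for them in ranks $3$ and $4$, together with the action of the raising minors and the orthogonality relations. In rank $4$ the kernel contains the hypergeometric function of the complex field ${}_4G_4^{\C}$ at unity. The proof in \cite{A}, which is the only one known to us, starts from the Yangian relations between minors. It leads to a system of difference equations for the kernel, which is checked by means of contiguous relations for ${}_4G_4^{\C}$. Orthogonality is then computed separately in the two ranks, from two different Gustafson integrals.

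Our aim is to prove the same theorem more simply. The idea is to take the integral defining ${}_4G_4^{\C}$ last instead of first. Its variable $s$ then labels an intermediate orthonormal set of functions $\Theta_s$. On this set the third corner minor is already diagonal, and the second one acts by the same two-term formula as in rank $3$. Thus both the eigenvalue equations and the orthogonality come from one transform, used three times in all. Apart from classical analysis we use only the explicit form of the L-operator and the elementary properties of minors listed in Section~\ref{s:L}. No result of \cite{A} is assumed.

The formulas for the eigenfunctions and their normalization belong to \cite{A}, and the order in which we integrate also occurs there, in the computation of the scalar product. The transform and the interpolation argument for it are complex versions of those of S.M.~Kharchev and D.R.~Lebedev \cite{KL}. The use of regularized Gustafson integrals for orthogonality follows \cite{DKM,A}, and the Cauchy determinant is used for the resulting delta-sequences in, for example, \cite{ADV}. The calculation of noncommutative minors in an exterior algebra is a standard device in the theory of Capelli identities \cite{NUW}.

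Section~\ref{s:def} fixes the notation and the meaning of the integrals. Section~\ref{s:form} gives the recurrence for the minors and the properties of the transforms. The theorem is stated and proved in Section~\ref{s:steps}. Two derivations are placed in the Appendices.

\section{Definitions and notation}\label{s:def}

\subsection{The L-operator and its quantum minors}\label{s:L}

A principal series representation acts on functions of $N=n(n-1)/2$ complex variables $z_{ij}$, $i>j$. Its holomorphic generators form the L-operator $L^i_j(u)=u\delta_{ij}+E_{ji}$. Put $z_k=z_{k1}$ and $\partial_k=\partial/\partial z_k$. Let $\cL(u)$ be the L-operator of rank $n-1$ with parameters $\sigma_2,\ldots,\sigma_n$, acting on the variables $z_{ij}$ with $j\geq2$. The following recurrence \cite{VDKU}, in which $2\leq i,j,k\leq n$, may be taken as the definition:
\begin{equation}\label{L}
\begin{aligned}
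L^1_1(u)&=u-\sigma_1+n-1+\sum_k z_k\partial_k, & L^1_j&=-\partial_j,\\
L^i_1(u)&=z_iL^1_1(u)-\sum_k z_k\cL^{i-1}_{k-1}(u),\qquad & L^i_j(u)&=z_iL^1_j+\cL^{i-1}_{j-1}(u).
\end{aligned}
\end{equation}
The antiholomorphic operator $\bar L(\bar u)$ is given by the same formulas in $\bar z_{ij}$, $\bar\sigma_j$.

A quantum minor has two equal expansions and is antisymmetric in each set of indices \cite[\S~1.6]{M}:
\begin{equation}\label{minor}
\begin{split}
L^{i_1\ldots i_m}_{j_1\ldots j_m}(u)&=\sum_{\tau\in S_m}\sgn(\tau)\,L^{i_{\tau(1)}}_{j_1}(u-m+1)\cdots L^{i_{\tau(m)}}_{j_m}(u)\\
&=\sum_{\tau\in S_m}\sgn(\tau)\,L^{i_1}_{j_{\tau(1)}}(u)\cdots L^{i_m}_{j_{\tau(m)}}(u-m+1).
\end{split}
\end{equation}
Denote $A_r=L^{1\ldots r}_{1\ldots r}$ and $B_r=L^{1\ldots r}_{1,\ldots,r-1,r+1}$. For $i\neq j$ the relations of $gl_n$ read $[L^i_j,L^k_l(u)]=\delta_{il}L^k_j(u)-\delta_{jk}L^i_l(u)$, so the Leibniz rule gives
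\begin{equation}\label{comm}
B_2(u)=[L^2_3,A_2(u)],\qquad L^{12}_{23}(u)=[L^1_2,B_2(u)],\qquad L^1_3=[L^2_3,L^1_2].
\end{equation}

\subsection{Mellin-Barnes integrals over the complex field}\label{s:MB}

All parameters are pairs $(a,\bar a)\in\C^2$ with $a-\bar a\in\mathbb Z$. Complex conjugation is denoted by $*$. The letter $a$ means the pair in exponents, labels and arguments of $\G$. In polynomials, in spectral parameters and in $|a|$ it means the first component. A real number $r$ is identified with $(r,r)$, and $e=(1,0)$, $\bar e=(0,1)$. Put
\[
\re a=\tfrac12\re(a+\bar a),\qquad z^{(a,\bar a)}=z^a\bar z^{\bar a},\qquad \G(a)=\frac{\Gamma(a)}{\Gamma(1-\bar a)},\qquad [z]_a=\G(a)\,z^{-a}.
\]
In particular, $(-1)^a$ stands for $(-1)^{a-\bar a}$. The gamma-function of the complex field $\G$ \cite{GGR} is multiplied by $(-1)^a$ when $a$ and $\bar a$ are interchanged. It has modulus $1$ for $\re a=\frac12$, and
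\begin{equation}\label{rec}
\G(a+e)=a\,\G(a),\qquad -\partial_z[z]_a=[z]_{a+e},\qquad z\,[z]_{a+e}=a\,[z]_a .
\end{equation}
By Stirling's formula, locally uniformly in $\re a>0$,
\begin{equation}\label{stir}
\G(a)=O\big((1+|a|)^{2\re a-1}\big),
\end{equation}
and for $0<\re a<1$ this estimate is two-sided.

The contour $\re a=r$ consists of the pairs $(r+\frac k2+iv,\;r-\frac k2+iv)$ and carries the measure $\int da=\sum_{k\in\mathbb Z}\int_{\mathbb R}\frac{dv}{2\pi}$. For $r=0$ it is denoted by $\cC$. If $h$ is holomorphic and $o(1/|a|)$ for $r\leq\re a\leq r+\frac12$, then
\begin{equation}\label{tel}
\int_{\re a=r}\big(h(a+e)-h(a)\big)\,da=0
\end{equation}
whenever the integral converges absolutely. Indeed, cut it off at $|k|,|v|\leq K$. By Cauchy's theorem there remain integrals of $h$ over segments of total length $O(K)$, on which $|a|$ is of order $K$.

For a row $\gamma=(\gamma_1,\ldots,\gamma_m)$ let $\Sigma\gamma$ be the sum of the entries, and let $\gamma+e_i$ be the row with $\gamma_i$ replaced by $\gamma_i+e$. Put
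\[
p_\gamma(u)=\prod_j(u-\gamma_j),\qquad \ell_i(u)=\prod_{j\neq i}\frac{u-\gamma_j}{\gamma_i-\gamma_j},\qquad \rho(\gamma)=\prod_{i<j}(\gamma_i-\gamma_j)(\bar\gamma_j-\bar\gamma_i).
\]
Rows are always integrated with the measure $d\gamma=\frac1{m!}\rho(\gamma)\prod_jd\gamma_j$, which cancels the denominators of $\ell_i$. Rows in the argument of $\G$ indicate a product, for instance $\G(\lambda-\gamma)=\prod_{i,j}\G(\lambda_i-\gamma_j)$.

Our integrands are tempered distributions in $z_{ij}$. Convergence and estimates always refer to their values on a test function. A \emph{tube} is the set of all parameters whose real parts lie in a given open convex set. A holomorphic family of distributions on a tube is called \emph{regular} if, locally uniformly in the real parts, it is bounded by a polynomial in the parameters times a Schwartz seminorm of the test function. By \eqref{rec} and \eqref{stir}, the families $\G(a)$, $z^{a-1}$ and $[z]_a$ are regular for $\re a>0$, and $a[z]_a$ is regular for $\re a>-\frac12$. We use two simple facts throughout.
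\begin{itemize}
\item Suppose that a regular family $X$ satisfies $P(u)X=p_\gamma(u)X$, where $P(u)$ is a fixed differential operator with polynomial coefficients. Moving powers of its coefficients in $u$ to the test function, we see that $X$ decreases rapidly in $\gamma$. So the integral over $\gamma$ of $X$ times a regular scalar factor converges, does not depend on the contour within the tube, and is regular on the projection of the tube.
\item An identity between holomorphic families holds on a whole tube once it holds for one value of the real parts.
\end{itemize}

\subsection{The Gelfand-Tsetlin basis}

As in \cite{A}, we consider unitary representations, with $\re\sigma_j=\varkappa$ for all $j$. A common real shift of $u$, $\bar u$ and all parameters changes none of the formulas, so we take $\varkappa=0$. A Gelfand-Tsetlin scheme $\lambda$ consists of rows $\lambda_r=(\lambda_{r1},\ldots,\lambda_{rr})$, $1\leq r<n$. We put $\lambda_n=\sigma$ and $p_{\lambda_0}=1$. The elements of the basis have to satisfy
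\begin{gather}
A_r(u)\Psi_\lambda=p_{\lambda_r}(u)\Psi_\lambda,\qquad \bar A_r(\bar u)\Psi_\lambda=p_{\bar\lambda_r}(\bar u)\Psi_\lambda,\label{eig}\\
B_r(\lambda_{ri})\Psi_\lambda=p_{\lambda_{r-1}}(\lambda_{ri})\Psi_{\lambda+e_{ri}},\qquad \bar B_r(\bar\lambda_{ri})\Psi_\lambda=-p_{\bar\lambda_{r-1}}(\bar\lambda_{ri})\Psi_{\lambda+\bar e_{ri}},\label{shift}
\end{gather}
for $r\leq n$ and $r<n$, respectively. Here $e_{ri}$ and $\bar e_{ri}$ shift the entry $\lambda_{ri}$ by $e$ and $\bar e$.

Let $X_\lambda$ be a continuous family of distributions in $N$ complex variables. Suppose that its label consists of rows running over fixed contours, and that it is symmetric in each row. We call it \emph{orthonormal} if
\begin{equation}\label{orth}
\Big\|\int f(\lambda)X_\lambda\,d\lambda\Big\|^2_{L^2(\C^N)}=\pi^N\int|f(\lambda)|^2d\lambda
\end{equation}
for all smooth compactly supported $f$ with the same symmetry. By duality, the value of $X_\lambda$ on a test function is then square integrable in $\lambda$, and \eqref{orth} extends to all symmetric $f\in L^2$. By density, it suffices to check the polarized form of \eqref{orth} on products of functions of separate rows.

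The family $z^{-a}$, $\re a=\frac12$, is orthonormal by the Plancherel theorem in the coordinates $\log|z|$, $\arg z$. Orthonormality is preserved by unimodular factors, tensor products and measure-preserving changes of labels. In particular $[z]_a$, $\re a=\frac12$, is orthonormal.

\section{Formulas for the induction on the rank}\label{s:form}

It is shown in Appendix~\ref{a:minors} that \eqref{L} implies $A_n(u)=p_\sigma(u)$ and
\begin{equation}\label{A2}
A_2(u)=\cL^1_1(u)\Big(u-\sigma_1+n-2+\sum_{k\geq3}z_k\partial_k\Big)-\sum_{k\geq3}\cL^1_{k-1}\,z_k\partial_2 .
\end{equation}
For $n=4$ it also implies
\begin{equation}\label{A3}
\begin{gathered}
A_3(u)=(u-\sigma_1+1)\cL^{12}_{12}(u)+z_4M(u),\qquad B_3(u)=(u-\sigma_1+1)\cL^{12}_{13}(u)-z_3M(u),\\
M(u)=\cL^{12}_{12}(u)\partial_4-\cL^{12}_{13}(u)\partial_3+\cL^{12}_{23}(u)\partial_2 .
\end{gathered}
\end{equation}

In the rest of this section $\lambda$ and $\gamma$ are rows of lengths $m\geq2$ and $m-1$. Let $X_\gamma$ be a regular family, which may also depend on $t=\Sigma\lambda$ and on further labels. Define the transform
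\begin{equation}\label{R}
(R_mX)_\lambda=\int k(\lambda,\gamma)X_\gamma\,d\gamma,\qquad k(\lambda,\gamma)=(-1)^{m\Sigma\gamma}\,\G(\lambda-\gamma),
\end{equation}
with contours $\re\gamma_j<\re\lambda_i$, and the difference operator
\[
D(u)X_\gamma=p_\gamma(u)(u+\Sigma\gamma-\Sigma\lambda)X_\gamma+\sum_i\ell_i(u)X_{\gamma+e_i}.
\]
The first property of the transform is
\begin{equation}\label{RD}
R_m\,D(u)X=p_\lambda(u)\,R_mX .
\end{equation}
To see this, note that $p_\lambda(u)=p_\gamma(u)(u+\Sigma\gamma-\Sigma\lambda)+\sum_i\ell_i(u)p_\lambda(\gamma_i)$ by Lagrange interpolation, and that $k(\lambda,\gamma-e_i)=p_\lambda(\gamma_i)k(\lambda,\gamma)$. The polynomial $\rho\,\ell_i$ is invariant under $\gamma\to\gamma+e_i$. Therefore
\[
\rho\,k\,\big(D(u)-p_\lambda(u)\big)X=\sum_i\big(h_i(\gamma+e_i)-h_i(\gamma)\big),\qquad h_i=\rho\,\ell_i(u)\,k(\lambda,\gamma-e_i)X_\gamma ,
\]
and we apply \eqref{tel}. This proves \eqref{RD} if $X$ is regular and rapidly decreasing between the contour and its translates by $e_i$. For $m=2$ rapid decrease can be replaced by the conditions that $h_1=o(1/|\gamma|)$ there and that both sides of \eqref{RD} converge absolutely.

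We also need the convolution
\[
(TX)_s=\int\G(s-c)X_c\,dc,\qquad \re c<\re s,
\]
of a regular family which decreases rapidly in $c$. Write $X\simeq Y$ if $(TX)_s=(TY)_s$. If $X$ is regular between the contour and its translate by $e$, then \eqref{tel} gives
\begin{equation}\label{T}
X_{c+e}\simeq(s-c)X_c ,
\end{equation}
and $T$ takes both sides to $(TX)_{s+e}$.

Both transforms preserve orthonormality. More precisely, the following is proved in Appendix~\ref{a:orth}. Further labels are allowed in both statements.
\begin{itemize}
\item[(R)] Let $X_{\gamma,t}$ be orthonormal for $\re\gamma_j=r$, $\re t=mr$, and regular near these contours. Suppose that $X_{\gamma-\varepsilon,t}$ is dominated by a function from $L^2(d\gamma)$, uniformly for small $\varepsilon\geq0$ and locally uniformly in the other labels. Then $R_mX$ is orthonormal for $\re\lambda_i=r$.
\item[(T)] Let $X_c$ be orthonormal for $\re c=r$, and regular and rapidly decreasing in $c$ near this contour. Then $TX$ is orthonormal for $\re s=r$.
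\end{itemize}
The domination in (R) is automatic when $X$ decreases rapidly in $\gamma$.

\section{Induction steps to $gl_3(\C)$ and to $gl_4(\C)$}\label{s:steps}

For $n=3$ denote the rows of the scheme by $c$, $\gamma$, put $(x,y,z)=(z_{21},z_{31},z_{32})$ and write $\Phi_{c,\gamma}$ in place of $\Psi_\lambda$. Define
\begin{equation}\label{Phi}
\begin{split}
\Phi_{c,\gamma}&=(-1)^{\Sigma\gamma}\,\G(\gamma+1-\sigma_1)\int\G(\gamma-b)\,v_b\,db,\\
v_b&=[z]_{b+1-\sigma_2}\,[x]_{b+c-\Sigma\gamma+1}\;y^{b+\sigma_1-1-\Sigma\gamma}.
\end{split}
\end{equation}
For $n=4$ denote the rows by $\lambda_{11}$, $\mu$, $\nu$ and put $(\xi,\eta,\zeta)=(z_{21},z_{31},z_{41})$. Taking $\Phi$ with parameters $\sigma_2,\sigma_3,\sigma_4$ in the remaining variables, define
\begin{equation}\label{Psi}
\begin{split}
\Psi_\lambda&=(-1)^{\Sigma\mu}\,\G(\nu+1-\sigma_1)\int(-1)^{\Sigma\gamma}\,\G(\nu-\gamma)\,G\;V_{c,\gamma}\,dc\,d\gamma,\\
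G&=\int\G(s-c)\,\G(\gamma-s)\,\G(1+s-\nu)\,\G(\mu-s)\,ds,\qquad V_{c,\gamma}=\Phi_{c,\gamma}\,[\xi]_\alpha[\eta]_\beta\,\zeta^\kappa,
\end{split}
\end{equation}
where
\[
\alpha=1+c+\lambda_{11}-\Sigma\mu,\qquad \beta=1-c+\Sigma\gamma+\Sigma\mu-\Sigma\nu,\qquad \kappa=\sigma_1-1+\Sigma\gamma-\Sigma\nu .
\]

The contours are \emph{admissible} if the arguments of all $\G$ and $[\,\cdot\,]$ have positive real parts, the exponents of $y$ and $\zeta$ have real parts greater than $-1$, and $\re\beta<1$. The last condition makes $G$ converge. Indeed, its eight arguments add up to $\beta+2$, so its integrand is $O(|s|^{2\re\beta-4})$, with a constant of polynomial growth in $c,\gamma$. We shall see that $v$ and $V$ decrease rapidly in $b$ and in $c,\gamma$. Hence \eqref{Phi} and \eqref{Psi} converge absolutely and are holomorphic on the tube $\mathcal T_n$ of schemes for which admissible contours exist.

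\medskip\noindent\textbf{Theorem.} \emph{Let $n=3$ or $4$. The distributions \eqref{Phi}, \eqref{Psi} satisfy the eigenvalue equations \eqref{eig} and the shift relations \eqref{shift} on $\mathcal T_n$. The schemes with $\re\lambda_{rj}=(r-n)/2$ belong to $\mathcal T_n$, and the corresponding family is orthonormal.}

\medskip
Each relation \eqref{shift} is proved on the nonempty tube where the shifted scheme also lies in $\mathcal T_n$. Elsewhere its right side is understood by analytic continuation.

The function ${}_4G_4^{\C}$ of \cite{A} equals $2G$, and the eigenfunctions of \cite{A} are $2\pi\Phi$ and $64\pi^4\Psi$. They are written there on the contours $\re b=\re\gamma_j=-\frac12$, $\re c=\re s=-1$, with small positive numbers added to some arguments of $\G$. These additions make the contours admissible. One can then move to contours which remain admissible without them and pass to the limit, which gives our definition. In the normalization of \cite{A}, the relation \eqref{orth} reads
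\begin{equation}\label{delta}
\begin{gathered}
\big\langle\rho(\lambda)\Psi_\lambda\big|\rho(\lambda')\Psi_{\lambda'}\big\rangle=C_n\,\rho(\lambda)\prod_{r<n}\sum_{\tau\in S_r}\prod_{j=1}^r\delta^{(2)}(\lambda_{rj}-\lambda'_{r\tau(j)}),\\
C_3=(2\pi)^2(2\pi^2)^3=32\pi^8,\qquad C_4=(64\pi^4)^2(2\pi^2)^6=2^{18}\pi^{20}.
\end{gathered}
\end{equation}
Here $\rho(\lambda)=\prod_{r<n}\rho(\lambda_r)$, and $\delta^{(2)}$ is the delta-function of the measure $2\pi\,da$.\footnote{The arXiv version of \cite{A} has the same $C_3$, but $C_4=2^{13}3^2\pi^{18}$. Two coefficients in its Appendix~E account exactly for the difference. The integral over $\tilde\gamma_{11}$ lacks the factor $4\pi^2$, and the limit of the delta-sequence with three denominators should contain $16\pi^2$ instead of $18\pi^2$. Compare Appendix~\ref{a:T} and \eqref{seq} below.}

Only the holomorphic halves of \eqref{eig} and \eqref{shift} need a proof. Interchange the components of all pairs, including $\sigma_j$, and conjugate all $z_{ij}$. This turns $L$ into $\bar L$. Adding up the arguments of all $\G$, one sees that it multiplies \eqref{Phi} and \eqref{Psi} by $\prod_{r<n}(-1)^{\Sigma\lambda_r}$ and by a sign depending only on $\sigma$. The antiholomorphic halves follow, including the minus sign in \eqref{shift}.

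\subsection{The step from $gl_2(\C)$ to $gl_3(\C)$}

Eliminating $\re b$ from the admissibility conditions, we find that $\mathcal T_3$ is given by
\begin{equation}\label{T3}
-1<\re\gamma_j<0,\qquad \re(\gamma_j-c)<1 .
\end{equation}
Here $\cL^1_1(u)=u-\sigma_2+1+z\partial_z$ and $\cL^1_2=-\partial_z$. Thus $\cL^1_1(u)v_b=(u-b)v_b$, so $v$ decreases rapidly in $b$ and $\Phi$ is regular. From \eqref{L}, \eqref{rec} and \eqref{A2} we get $A_1(u)v_b=(u-c)v_b$ and
\begin{equation}\label{two3}
A_2(u)v_b=(u-b)(u+b-\Sigma\gamma)v_b+v_{b+e}.
\end{equation}
This is the operator $D(u)$ for $m=2$, and $\Phi$ is a multiple of $R_2v$. So \eqref{RD} proves \eqref{eig}.

For $\re b=-\frac12$ and $\re c=\re\Sigma\gamma=-1$, the family $v$ with labels $b,c,\Sigma\gamma$ is a tensor product of three orthonormal families. The prefactor in \eqref{Phi} is unimodular for $\re\gamma_j=-\frac12$. So $\Phi$ is orthonormal by (R).

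It remains to find the shifts. Clearly $L^1_2\Phi_{c,\gamma}=-\partial_x\Phi_{c,\gamma}=\Phi_{c+e,\gamma}$. Take $\re b=-0.8$, $\re c=-1$, $\re\gamma_j=-0.7$, and let $v'$ be $v$ with $\Sigma\gamma$ increased by $e$. Since $L^2_3=-\partial_z-x\partial_y$,
\[
L^2_3v_b=v'_{b+e}-(b+c-\Sigma\gamma)(b+\sigma_1-1-\Sigma\gamma)\,v'_b .
\]
By \eqref{tel}, under the integral \eqref{Phi} the term $v'_{b+e}$ can be replaced by $p_\gamma(b)v'_b$. Let $\ell_i'=1/(\gamma_i-\gamma_{3-i})$ be the slope of $\ell_i(u)$. Then
\[
p_\gamma(b)-(b+c-\Sigma\gamma)(b+\sigma_1-1-\Sigma\gamma)=\sum_i\ell_i'\,(\gamma_i-c)\,(\gamma_i+1-\sigma_1)(b-\gamma_i),
\]
because both sides are linear in $b$ and agree at $b=\gamma_1,\gamma_2$. The shift $\gamma\to\gamma+e_i$ multiplies the coefficient of $v_b$ in \eqref{Phi} by $(\gamma_i+1-\sigma_1)(b-\gamma_i)$. This proves the first of the formulas below, where only the shifted labels are shown. The other three follow from it by \eqref{comm}:
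\begin{equation}\label{act}
\begin{aligned}
L^2_3\Phi&=\sum_i\ell_i'\,(\gamma_i-c)\Phi_{\gamma+e_i},\qquad & B_2(u)\Phi&=\sum_i\ell_i(u)(\gamma_i-c)\Phi_{\gamma+e_i},\\
L^1_3\Phi&=-\sum_i\ell_i'\,\Phi_{c+e,\gamma+e_i}, & L^{12}_{23}(u)\Phi&=\sum_i\ell_i(u)\Phi_{c+e,\gamma+e_i}.
\end{aligned}
\end{equation}
They hold whenever all the schemes involved satisfy \eqref{T3}. Putting $u=\gamma_i$ in $B_2(u)$ we obtain \eqref{shift}.

\subsection{The step from $gl_3(\C)$ to $gl_4(\C)$}

By the eigenvalue equations for $\Phi$, the family $V$ decreases rapidly in $c$ and $\gamma$. Integrate in \eqref{Psi} over $c$, then over $\gamma$, and finally over $s$:
\begin{equation}\label{fact}
\begin{gathered}
U_{s,\gamma}=(TV)_s,\qquad \Theta_s=\G(\nu+1-\sigma_1)\,\G(1+s-\nu)\,\big(R_3[\G(\gamma-s)U_{s,\gamma}]\big)_\nu,\\
\Psi_\lambda=(-1)^{\Sigma\mu}(R_2\Theta)_\mu .
\end{gathered}
\end{equation}
Each identity below is checked at one of two admissible choices of the real parts, and then extends by analyticity. The entries of a row have equal real parts.
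\[
\begin{array}{c|ccc|ccc|ccc}
 &\lambda_{11}&\mu&\nu&c&\gamma&s&\alpha&\beta&\kappa\\\hline
\mathrm{I}&-1&-0.9&-0.65&-1.1&-0.7&-1&0.7&0.85&-0.45\\
\mathrm{II}&-1&-1&-0.5&-1.25&-0.65&-1.2&0.75&0.45&-0.8
\end{array}
\]
Choice II stays admissible for $\re\lambda_{11}=-\frac32$, so the schemes named in the theorem lie in $\mathcal T_4$. For either value of $\re\lambda_{11}$, applying \eqref{stir} to the six factors containing $s$ gives at II
\begin{equation}\label{bound}
\Theta_s=O\big(|s|^{4\re s+2.9}\big),\qquad -1.2\leq\re s\leq-0.7,
\end{equation}
locally uniformly in the other labels.

\paragraph{Orthogonality.} Let $\re\lambda_{11}=-\frac32$, $\re c=\re s=\re\mu_j=-1$ and $\re\gamma_j=\re\nu_j=-\frac12$. Then $\re\alpha=\re\beta=-\re\kappa=\frac12$. So $V$, with labels $c,\gamma,\lambda_{11},\Sigma\mu,\Sigma\nu$, is orthonormal by the result for rank $3$. All factors written explicitly in \eqref{fact} are unimodular. Hence $U$ is orthonormal by (T), then $\Theta$ by (R), and then $\Psi$ by (R) again. In the last step the dominating function is $\mathrm{const}\,(1+|s|)^{-1.1}$, by \eqref{bound}.

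\paragraph{Eigenvalue equations.} The degree of $V$ in $\xi,\eta,\zeta$ gives $A_1(u)V=(u-\lambda_{11})V$. Next we work at I. By \eqref{rec}, \eqref{act} and \eqref{T},
\begin{equation}\label{MV}
\begin{split}
\zeta M(u)V&=\kappa\,p_\gamma(u)V+\sum_i\ell_i(u)\big[(\gamma_i-c)V_{\gamma+e_i}-V_{c+e,\gamma+e_i}\big]\\
&\simeq\kappa\,p_\gamma(u)V+\sum_i\ell_i(u)(\gamma_i-s)V_{\gamma+e_i}.
\end{split}
\end{equation}
So \eqref{A3} gives $A_3(u)V\simeq D_s(u)V$, where
\[
D_s(u)X=p_\gamma(u)(u+\Sigma\gamma-\Sigma\nu)X+\sum_i\ell_i(u)(\gamma_i-s)X_{\gamma+e_i}.
\]
Since $\G(\gamma-s)D_s(u)=D(u)\G(\gamma-s)$, formula \eqref{RD} yields
\begin{equation}\label{A3T}
A_3(u)\Theta_s=p_\nu(u)\Theta_s ,
\end{equation}
and hence the equation for $A_3(u)\Psi$.

In the same way \eqref{A2} gives
\begin{equation}\label{A2V}
\begin{split}
A_2(u)V&=(u-c)(u+c-\Sigma\mu)V+(\beta V)_{c+e}-\sum_i\ell_i'\,V_{c+e,\gamma+e_i}\\
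&\simeq(u-c)(u+c-\Sigma\mu)V+(s-c)\Big[\beta V-\sum_i\ell_i'\,V_{\gamma+e_i}\Big]\\
&=(u-s)(u+s-\Sigma\mu)V+(s-c)\Big[(s+1+\Sigma\gamma-\Sigma\nu)V-\sum_i\ell_i'\,V_{\gamma+e_i}\Big].
\end{split}
\end{equation}
The key point is that the last bracket is the third minor again. As $(u-\gamma_i)\ell_i(u)=p_\gamma(u)\ell_i'$, the bracket times $p_\gamma(s+1)$ equals $D_{s+e}(s+1)V$. Therefore
\[
p_\gamma(s+1)\big[A_2(u)-(u-s)(u+s-\Sigma\mu)\big]U_s=A_3(s+1)\,U_{s+e}.
\]
This identity holds wherever $U_s$ is defined. Use it at II, where $\re(\gamma_j-s-e)>0$. Multiply it by $\G(\gamma-s-e)$, which combines with $p_\gamma(s+1)$ into $\G(\gamma-s)$, and apply $R_3$. By \eqref{A3T} the minor $A_3(s+1)$ becomes $p_\nu(s+1)$, which turns $\G(1+s-\nu)$ into $\G(1+s+e-\nu)$. We obtain
\begin{equation}\label{two4}
A_2(u)\Theta_s=(u-s)(u+s-\Sigma\mu)\Theta_s+\Theta_{s+e},
\end{equation}
which has the same form as \eqref{two3}. By \eqref{stir} and \eqref{bound}, the function $h_1=k(\mu,s-e)\Theta_s$ is $O(|s|^{-1.1})$ for $-1.2\leq\re s\leq-0.7$. The integrals $R_2\Theta$ and $R_2A_2(u)\Theta$ converge absolutely. So \eqref{RD} gives $A_2(u)\Psi=p_\mu(u)\Psi$.

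\paragraph{Shift relations.} The minor $B_1=-\partial_\xi$ increases $\alpha$, and hence $\lambda_{11}$, by $e$.

For $B_2$ we work at II. Let $V'$ be $V$ with $\Sigma\mu$ increased by $e$. Since $L^2_3=\cL^1_2-\xi\partial_\eta$,
\[
L^2_3V=V'_{c+e}+(\alpha-1)V'\simeq(s+\lambda_{11}-\Sigma\mu)V'=\sum_i\frac{\mu_i-\lambda_{11}}{\mu_i-\mu_{3-i}}\,(s-\mu_i)V'.
\]
The shift $\mu\to\mu+e_i$ multiplies $(-1)^{\Sigma\mu}\G(\mu-s)$ by $s-\mu_i$. So $\Psi$ satisfies the first formula in \eqref{act} with $\lambda_{11},\mu$ in place of $c,\gamma$. The relation for $B_2$ follows from \eqref{comm} as before.

For $B_3$ we work at I. Let $V''$ be $V$ with $\Sigma\nu$ increased by $e$, and put $Z=\eta\zeta^{-1}V=(\beta-1)V''$. The expression for $\eta M(u)V$ is the right side of \eqref{MV} with $Z$ in place of $V$. So \eqref{A3} gives
\[
B_3(u)V\simeq(u-\sigma_1+1)Y-D_s(u)Z,\qquad Y=p_\gamma(u)Z+\sum_i\ell_i(u)(\gamma_i-c)V''_{\gamma+e_i}.
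\]
Apply the second line of \eqref{A2V} to $V''$, which replaces $\beta$ by $\beta-1$. Using the identity $(s-u)(\gamma_i-c)+(s-c)(u-\gamma_i)=(c-u)(\gamma_i-s)$, we get
\[
(s-u)Y-p_\gamma(u)A_2(u)V''\simeq D_s(u)\big[(c-u)V''\big].
\]
Put $u=\nu_j$. By \eqref{RD}, terms of the form $D_s(\nu_j)X$ contribute nothing to the integral defining $\Theta_s$. Under that integral, therefore, $(s-\nu_j)B_3(\nu_j)V$ can be replaced by $(\nu_j-\sigma_1+1)p_\gamma(\nu_j)A_2(\nu_j)V''$. On the other hand, the shift $\nu\to\nu+e_j$ multiplies its kernel by $(\nu_j-\sigma_1+1)p_\gamma(\nu_j)/(s-\nu_j)$, and $s\neq\nu_j$ at I. Integrating over $s$ we conclude that
\[
B_3(\nu_j)\Psi_\lambda=A_2(\nu_j)\Psi_{\lambda+e_{3j}}=p_\mu(\nu_j)\Psi_{\lambda+e_{3j}} .
\]
This completes the proof of the theorem.

\section{Conclusion}

We have proved the eigenvalue equations \eqref{eig}, the shift relations \eqref{shift} and the orthogonality relations \eqref{delta} for the Mellin-Barnes integrals of \cite{A}. The simplification comes from the factorization \eqref{fact} and the relation \eqref{two4}. They show that the hypergeometric kernel is a composition of three kernels made of gamma-functions, and that the last step in rank $4$ repeats the step in rank $3$.

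The general formulas of \cite{A} for the action of non-corner minors were not needed and are not reproved here. As in \cite{A}, completeness is not established. By \eqref{fact} it would follow from the surjectivity, for $m=2,3$, of the isometry $f\mapsto F$ constructed in Appendix~\ref{a:R}.

\appendix

\section{Derivation of formulas \eqref{A2} and \eqref{A3}}\label{a:minors}

Let $\psi_1,\ldots,\psi_n$ be anticommuting variables and $\omega_i(u)=\sum_jL^i_j(u)\psi_j$. By \eqref{minor}, the minor $L^{1\ldots m}_{j_1\ldots j_m}(u)$ is the coefficient of $\psi_{j_1}\cdots\psi_{j_m}$ in
\[
\Omega_m=\omega_1(u)\,\omega_2(u-1)\cdots\omega_m(u-m+1),
\]
and $\omega_1(u)\omega_1(u-1)=0$ by antisymmetry in the upper indices. Put $\chi_k=\psi_k-z_k\psi_1$ and $\tilde\omega_i(u)=\sum_k\cL^{i-1}_{k-1}(u)\chi_k$, where $i,k\geq2$. Then \eqref{L} takes the form
\[
\omega_1(u)=(u-\sigma_1+n-1)\psi_1-\sum_k\chi_k\partial_k,\qquad \omega_i(u)=z_i\,\omega_1(u)+\tilde\omega_i(u).
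\]
The first formula gives $\omega_1(u)z_i=z_i\omega_1(u)-\chi_i$ and $\omega_1(u)\chi_k=-\chi_k\omega_1(u-1)$. Hence
\[
\omega_1(u)\,\omega_i(u-1)=-\big(\chi_i+\tilde\omega_i(u-1)\big)\omega_1(u-1)=-\tilde\omega_i(u)\,\omega_1(u-1).
\]
Moving $\omega_1$ to the right end of $\Omega_m$ by this rule, we get
\[
\Omega_m=(-1)^{m-1}\sum_{j_1<\ldots<j_{m-1}}\cL^{1\ldots m-1}_{j_1\ldots j_{m-1}}(u)\,\chi_{j_1+1}\cdots\chi_{j_{m-1}+1}\Big((u-\sigma_1+n-m)\psi_1-\sum_k\chi_k\partial_k\Big).
\]
For $m=2$ the coefficient of $\psi_1\psi_2$ is \eqref{A2}. For $m=3$, $n=4$ the terms with $\partial_k$ add up to $-\chi_2\chi_3\chi_4M(u)$, and the coefficients of $\psi_1\psi_2\psi_3$ and $\psi_1\psi_2\psi_4$ are \eqref{A3}. For $m=n$ these terms vanish, so $A_n(u)=(u-\sigma_1)\cL^{1\ldots n-1}_{1\ldots n-1}(u)=p_\sigma(u)$ by induction.

\section{Derivation of the properties (R) and (T)}\label{a:orth}

A real shift of the labels reduces both statements to $r=0$. We use $\G(x)=\G(x+e)/x$, where $\G(x+e)$ is smooth near $\cC$, unimodular on $\cC$ and equal to $1$ at $x=0$. For $x,\lambda_i\in\cC$ and real $\varepsilon$, the definition of $\G$ gives
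\begin{equation}\label{conj}
\G(x+\varepsilon)^*=(-1)^x\,\G(\varepsilon-x),\qquad \prod_{i\neq j}\G(\lambda_i-\lambda_j)=\frac{(-1)^{(m-1)\Sigma\lambda}}{\rho(\lambda)} .
\end{equation}

\subsection{The Gustafson integral}

Let $a,b$ be rows of length $m$ with $\re a_i$ and $-\re b_j$ in $(0,\frac1{4m})$. Put $S=\Sigma a-\Sigma b$ and $w(x)=(-1)^{mx}\G(a-x)\G(x-b)$. Then
\begin{equation}\label{gus}
I(a,b)\equiv\int_{\cC^{m-1}}\prod_jw(\gamma_j)\,d\gamma=\frac{\G(a-b)}{\G(S)} .
\end{equation}
This is the complex analogue \cite{DMV,DM} of an integral of R.A.~Gustafson \cite{Gus}. In \cite{DM} it is deduced from Milne's summation formula. We prove it instead by the classical method of a difference equation and Liouville's theorem.

By \eqref{stir}, $w(x)=O(|x|^{2\re S-2m})$. So $I$ is holomorphic and of polynomial growth on the larger tube $\re a_i>0>\re b_j$, $\re S<1$. The same is true of $J=I\,\G(S)/\G(a-b)$.

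Let $q=p_b-p_a$ and $\re S<\frac12$. We have $(wp_a)(x+e)=(wp_b)(x)$, so \eqref{tel} gives
\[
\int q(x)\,\bar x^{\,l}\,w(x)\,dx=0,\qquad 0\leq l\leq m-2 .
\]
Insert the interpolation formula $q(u)=S\,p_\gamma(u)+\sum_i\ell_i(u)q(\gamma_i)$ under the integral $I$. The polynomial $\rho\,\ell_i$ does not contain $\gamma_i$ and has degree $m-2$ in $\bar\gamma_i$, so the sum over $i$ contributes nothing. At $u=b_1$ the result reads
\[
S\,I(a,b-e_1)=\prod_i(a_i-b_1)\;I(a,b).
\]
Thus $J$ is invariant under $b_1\to b_1-e$. It is also invariant under $b_1\to b_1-\bar e$, because it does not change when the components of all pairs are interchanged.

Fix the other parameters in the original range and write $b_1=(y+\frac k2,\,y-\frac k2)$. Then $y$ runs over a strip of width greater than $\frac12$, and $J(k,y)=J(k\pm1,y-\frac12)$. So $J$ extends to an entire $1$-periodic function of $y$ of polynomial growth. It is therefore independent of $y$, and then of $k$. The same applies to every $b_j$ and, by the symmetry $(a,b,\gamma)\to(-b,-a,-\gamma)$, to every $a_i$. Hence $J$ is a constant.

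To find it, take $a=\lambda+\varepsilon$, $b=\lambda-\varepsilon$ with distinct $\lambda_i\in\cC$. By \eqref{conj}, $(-1)^{\Sigma\lambda}w(x)=|\G(\lambda+\varepsilon-x)|^2$. Since $2\varepsilon/(\varepsilon^2+v^2)\to2\pi\delta(v)$, the measure $2\varepsilon(-1)^{\Sigma\lambda}w(x)\,dx$ tends to the sum of the point masses $\prod_{j\neq i}|\lambda_i-\lambda_j|^{-2}$ at the points $\lambda_i$. Away from these points its density is $O(\varepsilon(1+|x|)^{4m\varepsilon-2m})$, which is negligible in $I$. Each of the $m$ choices of $m-1$ distinct points contributes $1/\rho(\lambda)$, so
\[
(2\varepsilon)^{m-1}I\to(-1)^{(m-1)\Sigma\lambda}\,m/\rho(\lambda).
\]
By \eqref{conj} the right side of \eqref{gus} has the same asymptotics. Hence $J=1$.

\subsection{The transform $R_m$}\label{a:R}

Let $f$ be a smooth symmetric function on $\cC^m$ with compact support. Choosing the contour $\re\gamma_j=-\varepsilon$ in \eqref{R}, we have
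\begin{equation}\label{packet}
\int f\,R_mX\,d\lambda=\int_{\cC^m}F_\varepsilon(\gamma,t)\,X_{\gamma-\varepsilon,t}\,d\gamma\,dt,\qquad F_\varepsilon=\int f(\lambda)\,k(\lambda+\varepsilon,\gamma)\,\delta(t-\Sigma\lambda)\,d\lambda ,
\end{equation}
where $\delta$ is the delta-function of the measure $da$. We claim that
\begin{equation}\label{gram}
\int F_\varepsilon^*F_{\varepsilon'}\,d\gamma\,dt\to\int|f|^2d\lambda\qquad\text{as }\theta=\varepsilon+\varepsilon'\to0 .
\end{equation}
Granting this, $F_\varepsilon$ is Cauchy in $L^2$, and its limit $F$ depends on $f$ linearly and isometrically. By the domination hypothesis, \eqref{packet} tends to $\int FX\,d\gamma\,dt$, also after integration against a test function of the further labels. This proves (R).

By \eqref{conj} and \eqref{gus}, the left side of \eqref{gram} is the integral of $f(\lambda)^*f(\lambda')H/(m!)^2$ with respect to $\delta(\Sigma\lambda-\Sigma\lambda')\prod_id\lambda_i\,d\lambda'_i$, where
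\[
H=(-1)^{(m-1)\Sigma\lambda}\rho(\lambda)\rho(\lambda')\,\frac{\G(\lambda'-\lambda+\theta)}{\G(m\theta)}=g_\theta(\lambda,\lambda')\;m\theta\,\det\Big[\frac1{\lambda'_i-\lambda_j+\theta}\Big].
\]
The second form follows from $\G(x)=\G(x+e)/x$ and Cauchy's determinant formula, which absorbs the holomorphic halves of $\rho(\lambda)$ and $\rho(\lambda')$. The function $g_\theta$ is smooth up to $\theta=0$ and antisymmetric in $\lambda'$. Comparing the leading terms at $\lambda'=\lambda$ by means of \eqref{conj}, we find $g_0(\lambda,\lambda)=\rho(\lambda)$. The $m!$ terms of the determinant contribute equally. So \eqref{gram} reduces to the following limit of distributions on the subgroup $\Sigma x=0$ of $\cC^m$:
\begin{equation}\label{seq}
\frac{m\theta}{\prod_{i=1}^m(x_i+\theta)}\to\delta(x_1)\cdots\delta(x_{m-1}).
\end{equation}

Consider a component of the subgroup on which $x_i\neq\bar x_i$ for some $i$. There the $i$-th factor is smooth up to $\theta=0$. The other factors depend on independent variables and converge as distributions, so the numerator makes the limit zero.

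On the remaining component $x_j=iv_j$. Write $(\theta+iv_j)^{-1}=\int_0^\infty\exp(-t_j(\theta+iv_j))\,dt_j$, put $y_j=t_j-t_m$ and integrate over $t_m$. The left side of \eqref{seq} becomes
\[
\int_{\mathbb R^{m-1}}\exp\Big(-i\sum_{j<m}v_jy_j\Big)\exp\Big(-\theta\sum_{j=1}^m\big(y_j-\min_ly_l\big)\Big)\,dy .
\]
The second exponential tends to $1$ boundedly. So the limit is $\prod_{j<m}2\pi\delta(v_j)$, which is \eqref{seq}.

\subsection{The convolution $T$}\label{a:T}

The kernel of $T$ is the Mellin transform of a unimodular function \cite{GGR}. Namely, as distributions in $z\neq0$,
\begin{equation}\label{exp}
E(z)\equiv\int_{\re a>0}\G(a)z^{-a}\,da=\exp(\bar z-z).
\end{equation}
Indeed, the shifts of $a$ by $e$ and $\bar e$ give $\partial_zE=-E$ and $\partial_{\bar z}E=E$. Moving the contour to $\re a=-\frac34$, where the integral converges absolutely, gives $E=1+O(|z|)$.

For smooth $g$ with compact support in $\C\setminus\{0\}$ put $\hat g(a)=\int g(z)z^{-a-1}d^2z$. These functions are entire, rapidly decreasing on every contour, and dense in the Schwartz space of $\cC$. Since $|E|=1$, the map $Q\colon\hat g\mapsto\widehat{gE}$ extends to a unitary operator on $L^2(\cC)$. By \eqref{exp}, $\int_{\cC}\G(s-c)\hat g(s)\,ds=(Q\hat g)(c)$ for $\re c<0$. Changing the order of integration and moving the contour of $c$ back to $\cC$, we obtain
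\[
\int_{\cC}f(s)\,(TX)_s\,ds=\int_{\cC}(Qf)(c)\,X_c\,dc
\]
for $f=\hat g$. As $TX$ has polynomial growth, the same holds for all Schwartz functions $f$. Since $Q$ is unitary, this proves (T).

\end{document}
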